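\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\HH{{\mathbb H}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\ca{{\mathfrak a}}
\def\sa{{\sigma_{\mathfrak a}}}
\def\sz{{\sigma_{z_0}}}
\def\Par{{\Phi_{\rm Par}}}
\def\Ell{{\Phi_{\rm Ell}}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{adef}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{Non-vanishing of parabolic and elliptic Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the vanishing problem for Poincar\'e series with no bound on the index. The analog of Lehmer's conjecture is proved for the Hecke group $G_n$ in weight $k$ whenever $n$ and $k$ share a prime factor $p\geqslant 5$. For all but countably many Fuchsian groups, every parabolic series of prime index is non-zero in large weight. For every arithmetic group and every point, all the elliptic series are non-zero in large weight.
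\end{abstract}

\section{Introduction}

Throughout, $\G\subset {\rm PSL}_2(\R)$ is a Fuchsian group for which $\G\backslash\HH$ has finite volume, $k\geqslant 4$ is even, and $S_k=S_k(\G)$ is the space of cusp forms of weight $k$. We use the notation of Imamo\u{g}lu and O'Sullivan \cite{IO}. Let $\ca$ be a cusp with scaling matrix $\sa$. Let $z_0$ be a point of $\HH$ whose stabilizer has order $N\geqslant 1$, and write $w=\sz^{-1}z=(z-z_0)/(z-\overline{z_0})$. Each $f\in S_k$ has the parabolic and elliptic expansions
$$
(f|_k\sa)(z)=\sum_{m\geqslant 1}b_\ca(m)e^{2\pi imz},\qquad
(f|_k\sz)(w)=\sum_{m\geqslant k/(2N)}b_{z_0}(m)w^{Nm-k/2}.
$$
Averaging a single term over the group gives the Poincar\'e series
$$
\Par(z,m,\ca)=\sum_{\g\in\G_\ca\backslash\G}e^{2\pi imz}\big|_k\sa^{-1}\g,\qquad
\Ell(z,m,z_0)=\sum_{\g\in\G_{z_0}\backslash\G}w^{Nm-k/2}\big|_k\sz^{-1}\g .
$$
Petersson \cite{Pe} showed that the inner product of $f$ with either series is a non-zero multiple of the matching coefficient; see \cite[Propositions 5, 15]{IO}. So a series vanishes identically exactly when its coefficient vanishes on all of $S_k$.

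\vskip 3mm
The problem of deciding when this happens goes back to Poincar\'e \cite{Po}. For the modular group and $k=12$, the non-vanishing of every $\Par$ is Lehmer's conjecture \cite{Lehmer} that $\tau(m)\neq0$, and it is equivalent to the case of prime $m$. Rankin \cite{Ra} proved non-vanishing on the modular group for $m\leqslant k^{2-\varepsilon}$ and large $k$. Lehner \cite{Lehner} treated general Fuchsian groups, and Mozzochi \cite{Moz} and Kimmel \cite{Ki} treated congruence groups. In all these results the index is bounded in terms of the weight and the group. Our aim is to remove this bound.

\vskip 3mm
The Hecke group $G_n$, for $n\geqslant3$, is generated by $z\mapsto-1/z$ and $z\mapsto z+2\cos(\pi/n)$.

\begin{theorem}\label{hecke}
Suppose that $n$ and $k$ have a common prime factor $p\geqslant5$. Then none of the weight $k$ series $\Par(z,m,\infty)$ for $G_n$, with $m\in\N$, vanishes identically.
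\end{theorem}

For example, $S_{10}(G_5)$ is one-dimensional, so every Fourier coefficient of its generator is non-zero. The same statement with $p=n=3$ and $k=12$ would be Lehmer's conjecture itself, which we do not prove.

Let $X$ be the compactification of $\G\backslash\HH$, let $g$ be its genus, and let $\Sigma\subset X$ be the set of cusps and elliptic points.

\begin{adef}
The group $\G$ is transcendental if the pair $(X,\Sigma)$ cannot be defined over $\overline\Q$.
\end{adef}

Up to conjugacy, only countably many groups are not transcendental.

\begin{theorem}\label{trans}
Let $\G$ be transcendental, with a cusp $\ca$. There are constants $p_0,c>0$ with the following property. If $\Par(z,m,\ca)$ vanishes identically in weight $k$, then $m$ is divisible by every prime between $p_0$ and $ck$.
\end{theorem}

Thus in every large weight the series is non-zero for all prime $m$, and indeed for all $m$ with at most $c'k/\log k$ distinct prime factors, for some $c'>0$. For the smallest signatures we reach every index.

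\begin{theorem}\label{small}
Let $\G$ be transcendental, with a cusp $\ca$, and suppose that $\dim S_4\leqslant2$.
\begin{enumerate}
\item For all large $k$, none of the series $\Par(z,m,\ca)$ with $m\in\N$ vanishes identically.
\item Let $f$ be a cusp form of any even weight. In each residue class of $m$ modulo $2$, either $b_\ca(m)\neq0$ for all but finitely many $m$, or $b_\ca(m)\neq 0$ for at most one $m$.
\end{enumerate}
\end{theorem}

This applies to the groups uniformizing $\C-\{0,1,\pi\}$ and any once-punctured torus with transcendental $j$-invariant. The parity is needed in (ii), since $S_4$ for a once-punctured torus is spanned by a series with only even exponents.

\vskip 3mm
For the elliptic series the vanishing problem was raised by O'Sullivan and Risager \cite{OR}. They showed that all elliptic coefficients of a non-zero cusp form are non-zero at almost every point. For the discriminant function they proved the same at nine CM points, and found a point where one coefficient vanishes. The next result applies to every point and every arithmetic group, cocompact or not, congruence or not. It also excludes short linear relations.

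\begin{theorem}\label{ell}
Let $\G$ be arithmetic and let $z_0\in\HH$. For all large $k$, none of the series $\Ell(z,m,z_0)$ with $m\geqslant k/(2N)$ vanishes identically. Moreover, there is $c=c(\G,z_0)>0$ such that, for all large $k$, any $\lfloor c\log k\rfloor$ of them with distinct indices are linearly independent.
\end{theorem}

The proofs are $p$-adic. The coefficients of a cusp form are polynomials in finitely many constants attached to the form and to the uniformizing differential equation, and these constants may be specialized into a $p$-adic field. We scale the functional ``take the $m$th coefficient'' to have norm one and reduce it modulo $p$. The point is to show that the reduction is detected by a bounded number of initial terms of $f$, however large $m$ is. Section \ref{uni} sets this up. The parabolic series are treated in sections \ref{parsec}, \ref{hecsec} and \ref{trasec}, and the elliptic series in section \ref{ellsec}. The last section describes what remains open.

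\section{The uniformizing equation}\label{uni}

\subsection{}
Put $\kappa=k/2$ and identify $f\in S_k$ with the differential $f(z)\,dz^\kappa$. For a local coordinate $u$ on $X-\Sigma$ set
$$
Q_u:=-\tfrac12\{z,u\},\qquad \{z,u\}:=z'''/z'-\tfrac32(z''/z')^2 .
$$
The uniformizing equation is $d^2y/du^2=Q_uy$. Under a change of coordinate,
\begin{equation}\label{chain}
Q_u=Q_{\tilde u}\,(d\tilde u/du)^2-\tfrac12\{\tilde u,u\}.
\end{equation}
A collection of functions obeying (\ref{chain}) is called a projective connection. The solutions $w$ of $\{w,u\}=-2Q_u$ are its projective coordinates, and any two of them differ by a M\"obius transformation.

Only $du$ enters these formulas, so we may take $u=\log x$. If $x$ is a local coordinate on $X$ vanishing at a point of $\Sigma$, then $Q_{\log x}$ is holomorphic there. Its value is $0$ at a cusp and $1/(4N^2)$ at an elliptic point of order $N$. If $du$ is a rational differential on $X$, then $Q_u$ is a rational function.

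\begin{lemma}\label{supply}
Fix a cusp $\ca$ or a point $z_0\in\HH$. There exist a local parameter $x$ there, algebraic over $\C(X)$, a finitely generated ring $R\subset\C$ and $c_1>0$ such that the following holds for all large $k$.
\begin{enumerate}
\item At $\ca$ we have $x\in\C(X)$ and $Q_{\log x}\in xR[[x]]$. For $1\leqslant j\leqslant c_1k$, the space $S_k$ contains a form $F\,(dx/x)^\kappa$ with $F\in x^j+x^{j+1}R[[x]]$.
\item At $z_0$ we have $x^N\in\C(X)$ and $Q_x\in R[[x]]$. For $0\leqslant j\leqslant c_1k$ with $j\equiv-\kappa\bmod N$, the space $S_k$ contains a form $F\,dx^\kappa$ with $F\in x^j+x^{j+1}R[[x]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $N=1$ in case (i), and let $k_1$ be a large multiple of $2N$. By Riemann--Roch there are holomorphic automorphic forms $g_0$, $g_1$ of weight $k_1$ vanishing to orders $0$ and $N$ at the chosen point. Define $x$ by $x^N=g_1/g_0$. For each even class of weights modulo $k_1$, fix a cusp form $f_0$ in that class whose order at the point is $1$ in case (i) and less than $N$ in case (ii). The required forms are constant multiples of the products $f_0g_0^ag_1^b$.

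The expansions of $Q$, $g_0$ and the finitely many $f_0$ are algebraic over $\C(x)$. By Eisenstein's theorem, the coefficients of an algebraic power series lie in a finitely generated ring.
\end{proof}

\subsection{}
Let $\theta=x\,d/dx$ and let $Q$ be a power series without constant term over a field of characteristic zero. Define $y=1+O(x)$ and $q=x+O(x^2)$ by
$$
\theta^2y=Qy,\qquad \theta\log q=y^{-2}.
$$
Then $\log q$ is a projective coordinate for $Q_{\log x}=Q$. For a power series $F$ without constant term, define $a_m(F)$ by
$$
F\,(dx/x)^\kappa=\sum_{m\geqslant1}a_m(F)\,q^m\,(dq/q)^\kappa .
$$
Taking a residue gives
\begin{equation}\label{res}
a_m(F)=\text{the coefficient of $x^m$ in }\ F\,y^{k-2}(x/q)^m .
\end{equation}
In particular $a_m(x^m)=1$, and $a_m(x^j)=0$ for $j>m$.

At the cusp $\ca$ the series $q$ is a constant multiple of $e^{2\pi i\sa^{-1}z}$, so $a_m(F)$ is a non-zero multiple of $b_\ca(m)$. By (\ref{res}), it is a polynomial over $\Q$ in the coefficients of $F$ and $Q$. To prove $b_\ca(m)\neq0$ it is therefore enough to prove $a_m(F)\neq0$ after applying any homomorphism $R\to\C_p$.

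\section{Parabolic expansions}\label{parsec}

\subsection{}
Fix an odd prime $p$. Let $\OO$ be the ring of integers of $\C_p$ and $\F$ its residue field. Normalize the valuation by $\ord p=1$, and denote reduction by a bar. Let $Q\in x\OO[[x]]$.

\begin{adef}
Let $j^-(Q,m)$ and $j^+(Q,m)$ be the least and the greatest $j\geqslant1$ at which $|a_m(x^j)|$ is maximal.
\end{adef}

If we scale $a_m$ so that this maximum is $1$, it reduces to a non-zero functional $\ell_m$ on $x\F[[x]]$. Then $j^-$ and $j^+$ are the first and last $j$ with $\ell_m(x^j)\neq0$. Hence
\begin{equation}\label{detect}
a_m(F)\neq0\quad\text{for all}\quad F\in x^{j}+x^{j+1}\OO[[x]],\quad j=j^+(Q,m).
\end{equation}
A change of parameter to $\tilde x\in x+x^2\OO[[x]]$ preserves $q$, the integrality of a differential and its order of vanishing. So it preserves $j^+$, though it need not preserve $j^-$.

\begin{lemma}\label{normal}
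There is a parameter $\tilde x\in x+x^2\OO[[x]]$ for which
$$
Q_{\log\tilde x}=\sum_{i\geqslant1}Q_i\tilde x^{pi},\qquad Q_i\in\OO .
$$
No extension of the coefficient field is required.
\end{lemma}
\begin{proof}
By (\ref{chain}), the substitution $\tilde x=x(1+\alpha x^i)$ with $\alpha\in\OO$ keeps $Q$ integral and adds $\frac12\alpha i^3x^i+O(x^{i+1})$ to it. So the terms with $p\nmid i$ can be removed one after another. The composite of these substitutions converges $x$-adically.
\end{proof}

We call $\tilde x$ a normal parameter. We say that $Q$ has \emph{type} $d$ if $Q_d$ is the first unit among the $Q_i$; formula (\ref{const}) below shows that $d$ does not depend on the choice of $\tilde x$. In a normal parameter, $y$ and $q/\tilde x$ are series in $\tilde x^p$. By (\ref{res}), computed in that parameter,
\begin{equation}\label{class}
a_m(\tilde x^j)=0\quad\text{unless}\quad j\equiv m\bmod p .
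\end{equation}

\subsection{}
We first treat the indices prime to $p$.

\begin{prop}\label{prime}
Let $Q$ have type $d$, with $p>3d$, and suppose that $p\nmid m$.
\begin{enumerate}
\item We have $j^+(Q,m)<pd$.
\item Suppose also that $d\leqslant2$, that $p\geqslant11$, and that $Q$ is defined over an unramified extension of $\Q_p$. Let $0<j<p$ and $m\equiv j\bmod 2p$. If $F\in x\OO[[x]]$ and $a_j(F)$ is a unit, then $a_m(F)\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $x$ is normal. Choose $\varpi$ with
$$
\ord\varpi=\max_i\frac{3-\ord Q_i}{i}\geqslant\frac3d
$$
and put $x^p=\varpi Y$, $\vartheta=Y\,d/dY$ and $B_i=Q_i\varpi^i/p^3$. Then $\ord B_i\geqslant\max(0,3i/d-3)$. The reduction of $B=\sum B_iY^i$ is a non-zero polynomial, of degree $s\leqslant d$, say.

The equation for $y=\sum y_lY^l$ becomes $\vartheta^2y=pBy$. Solving the recursion, we find
$$
y_l=\sum_{0=l_0<l_1<\dots<l_r=l}\ \prod_{i=1}^r\frac{pB_{l_i-l_{i-1}}}{l_i^2}.
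$$
For $0<l<p$ this gives $y_l\equiv pB_l/l^2\bmod p^2$. Since $\ord(pB_i)\geqslant i/d$, it also gives
\begin{equation}\label{yl}
\ord y_l\geqslant\frac ld-2\ord(l!)\geqslant\frac ld-\frac{2(l-1)}{p-1}\qquad(l\geqslant 1).
\end{equation}
For $l\geqslant p$ the right side is at least $p/d-2>1$. Therefore $(y-1)/p$ is integral, with reduction $\sum_{l\leqslant s}\overline{B_l}\,Y^l/l^2$.

Write $E=y^{k-2}(x/q)^m=\sum_{l\geqslant 0} E_lY^l$. Its logarithmic derivative is
$$
\vartheta\log E=(k-2)\,\vartheta\log y+\frac mp\,(1-y^{-2})=:\sum_{i\geqslant1}C_iY^i .
$$
By the above, all the $C_i$ are integral, $C_s$ is a unit, and $|C_i|<1$ for $i>s$. Also
\begin{equation}\label{rec}
lE_l=\sum_{i=1}^lC_iE_{l-i}.
\end{equation}
Write $m=j+pL$ with $0<j<p$. By (\ref{res}),
\begin{equation}\label{amE}
a_m(x^{j+pi})=\varpi^{i-L}E_{L-i}\qquad(0\leqslant i\leqslant L).
\end{equation}
Let $l^*$ be the largest index at which the maximum of $|E_0|,\dots,|E_L|$ is attained. If $l^*+s\leqslant L$, then in (\ref{rec}) with $l=l^*+s$ the term $C_sE_{l^*}$ is strictly larger than every other term, which is impossible. Hence $L-l^*<s$. As $|\varpi|<1$, (\ref{class}) and (\ref{amE}) give $j^+\leqslant j+p(L-l^*)<pd$. This proves (i).

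In (ii) the numbers $\ord Q_i$ are integers. The maximum defining $\varpi$ is then attained only once, at $s\in\{1,2\}$, and $\ord B_i\geqslant1/2$ for $i\neq s$. It follows that $\ord(C_i/i)\geqslant1/2$ for $i<p$ with $i\neq s$. From (\ref{yl}) we have $\ord y_l\geqslant3l/10$, so that for $i\geqslant p$
$$
\ord(C_i/i)\geqslant 3i/10-1-i/p\geqslant1/2
$$
as well. Since $1/2>1/(p-1)$, we obtain $E=S\exp(C_sY^s/s)$ with $S\in\OO[[Y]]$ and $\overline S=1$. Now $s$ divides the even number $L$, and so
$$
|E_L|=|(L/s)!|^{-1}\geqslant|E_l|\qquad(l\leqslant L).
$$
By (\ref{class}) and (\ref{amE}), $|a_m(x^j)|>|a_m(x^i)|$ for all $i\neq j$. Finally, because $x$ is normal and $j<p$, the coefficient of $x^j$ in $F$ is the unit $a_j(F)$.
\end{proof}

\subsection{}
For indices divisible by $p$ we descend from $\tilde x$ to $\tilde x^p$. This is a form of the Frobenius antecedent of Christol and Dwork \cite{CD}. Each step may multiply $j^+$ by $p$, and we need to undo that loss. We will do so for equations with $\overline Q=x$, using the following polynomial.

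Put $\nu=(p-1)/2$. In characteristic $p$, consider the equation
\begin{equation}\label{third}
\theta^3\xi=4x\,\theta\xi+2x\xi,\qquad\text{that is,}\qquad i^3\xi_i=(4i-2)\xi_{i-1}
\end{equation}
for $\xi=\sum\xi_ix^i$. The factor $4i-2$ vanishes exactly when $i\equiv\nu+1 \bmod p$. So (\ref{third}) has a solution
$$
v=1+2x+\dots+v_\nu x^\nu\in\F_p[x],\qquad v_\nu\neq0,
$$
and its solutions in $\F[[x]]$ are the elements of $v\,\F[[x^p]]$. By (\ref{third}), the left side of the next identity has zero derivative. It has degree $p$ and no constant term, so
\begin{equation}\label{first}
(\theta v)^2-2v\,\theta^2v+4xv^2=4v_\nu^2x^p .
\end{equation}
In particular, $v$ has $\nu$ distinct non-zero roots.

\begin{lemma}\label{field}
Suppose that $\overline Q=x$ and let $\tilde x$ be a normal parameter. Write $\tilde x\,d/d\tilde x=\xi\theta$. Then $\overline\xi=\epsilon v$ for some $\epsilon\in1+x^p\F[[x^p]]$, and $Q$ has type $1$.
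\end{lemma}
\begin{proof}
Formula (\ref{chain}) reads
$$
4Q_{\log\tilde x}=(\theta\xi)^2-2\xi\,\theta^2\xi+4Q\xi^2 .
$$
The reduction of the left side has zero derivative. Differentiating shows that $\overline\xi$ satisfies (\ref{third}), and therefore $\overline\xi=\epsilon v$. By (\ref{first}), $Q_{\log\tilde x}$ reduces to $\epsilon^2v_\nu^2x^p$.
\end{proof}

\begin{prop}\label{all}
Let $p\geqslant5$ divide $k$. For every $m\in\N$:
\begin{enumerate}
\item if $Q$ has type $1$, then $j^+(Q,m)\leqslant p(\nu-1)$;
\item if $\overline Q=x$, then $j^-(Q,m)\leqslant\nu-1$.
\end{enumerate}
\end{prop}
\begin{proof}
We prove both statements, for all $Q$, by induction on $m$.

\vskip 2mm
{\bf The bound for $j^+$.} If $p\nmid m$, then $j^+<p$ by Proposition \ref{prime}. Suppose that $p\mid m$. We may take $x$ to be normal. Put $\varpi=p^2/Q_1$ and $x^p=\varpi x'$. In the parameter $x'$ the equation has the coefficient $Q'=Q/p^2$, which is integral and reduces to $x'$. Its solution $y$ is unchanged and $q'=q^p/\varpi$. Writing $a'$ for its coefficient functionals, we have
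$$
a_m(x^{pi})=\varpi^{i-m/p}\,a'_{m/p}(x'^{\,i}).
$$
Since $|\varpi|<1$, the maximum of the left side is not attained at any $i>j^-(Q',m/p)$. With (\ref{class}) and the induction hypothesis,
$$
j^+(Q,m)\leqslant p\,j^-(Q',m/p)\leqslant p(\nu-1).
$$

{\bf The bound for $j^-$.} Now let $\overline Q=x$, and use the notation of Lemma \ref{field}. In the normal parameter, the differential $F\,(dx/x)^\kappa$ is represented by $F\xi^\kappa$. By (\ref{class}), the reduced functional in that parameter kills the image of $\tilde x\,d/d\tilde x-m$. Since $p\mid\kappa$, multiplication by $\overline\xi^{\,\kappa}$ commutes with $\theta$. Hence $\ell_m\bigl((\epsilon v\theta-m)F\bigr)=0$ for all $F\in x\F[[x]]$.

The factor $\epsilon$ may be dropped. If $p\mid m$, we replace $F$ by $F/\epsilon$. If $p\nmid m$, we use $j^+<p$. Thus
\begin{equation}\label{kill}
\ell_m\bigl((v\theta-m)F\bigr)=0\qquad\text{for all }F\in x\F[[x]].
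\end{equation}
Let $\phi=\sum_{j\geqslant1}\ell_m(x^j)x^{-j}$, so that $\ell_m(F)$ is the constant term of $\phi F$. Integrating by parts, we see from (\ref{kill}) that $\theta(v\phi)+m\phi$ contains no negative power of $x$.

Assume that $j^-\geqslant\nu$. Then $\Psi=v\phi$ is a polynomial in $1/x$, of degree $j^+$, vanishing at the roots of $v$. The expression $\theta\Psi+m\phi$ contains only negative powers of $x$, and so it is zero:
\begin{equation}\label{dlog}
\frac{d\Psi}{\Psi}=-\frac{m\,dx}{xv}.
\end{equation}

If $p\mid m$, then $\Psi$ is a $p$th power with at least $\nu$ distinct roots. Hence $j^+\geqslant p\nu$, contrary to (i).

If $p\nmid m$, take residues in (\ref{dlog}) at a root $\zeta$ of $v$. This gives $(\theta v)(\zeta)\in\F_p^\times$. By (\ref{first}), $\zeta$ is then a square in $\F_p^\times$. As this holds for all $\nu$ roots, $v=1-x^\nu$. But $\nu\geqslant2$ and the coefficient of $x$ in $v$ is $2$. This contradiction proves (ii).
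\end{proof}

\section{Hecke groups}\label{hecsec}

\begin{proof}[Proof of Theorem \ref{hecke}]
Here $X$ has genus $0$. Let $t$ be the coordinate that takes the values $0$, $1$, $\infty$ at the cusp and at the elliptic points of orders $2$ and $n$. The three local conditions in section \ref{uni} determine the equation:
$$
Q_{\log t}=-\frac{t}{4n^2(1-t)}-\frac{3t}{16(1-t)^2}.
$$
A basis of $S_k$ is given by
$$
t^j(1-t)^{-\lfloor\kappa/2\rfloor}(dt/t)^\kappa,\qquad 1\leqslant j\leqslant\lfloor\kappa/2\rfloor-\lceil\kappa/n\rceil .
$$
Write $\kappa=ap$. Since $n\geqslant p$, we have $\dim S_k\geqslant a\nu-a\geqslant\nu-1$.

Put $t=-4n^2x$. Because $p\mid n$, the series $Q=Q_{\log x}=Q_{\log t}$ lies in $\Z_p[[x]]$ and $\overline Q=x$. Given $m$, let $j=j^-(Q,m)$. Proposition \ref{all} gives $j\leqslant\dim S_k$. Therefore
$$
F=x^j(1+4n^2x)^{-\lfloor\kappa/2\rfloor}
$$
represents a cusp form. It reduces to $x^j$ and $\ell_m(x^j)\neq0$, so $a_m(F)\neq0$.
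\end{proof}

\section{Transcendental groups}\label{trasec}

\subsection{}
To apply Proposition \ref{prime} to a general group we must bound the type. We do this with the $p$-curvature, whose basic properties may be found in \cite[\S5]{Ka1}. Its determinant was studied for projective connections by Mochizuki \cite{Moc}.

Take a projective connection in characteristic $p>2$. Let $\psi_u$ be the $p$-curvature, evaluated on $d/du$, of the system
$$
\frac d{du}-M,\qquad M=\begin{pmatrix}0&1\\Q_u&0\end{pmatrix},
$$
and set $h_u=-\det\psi_u$. The systems for different $u$ become gauge equivalent after adjoining $(d\tilde u/du)^{1/2}$. The $p$-curvature is $p$-linear and horizontal. It follows that
$$
h:=h_u\,du^{2p}
$$
is independent of $u$, and that $dh_u=0$. For $u=\log x$ we have $\psi_u=(\theta-M)^p-(\theta-M)$. If $Q=Q_{\log x}$ satisfies $\theta Q=0$, this gives
\begin{equation}\label{const}
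h_{\log x}=Q\,(Q^{(p-1)/2}-1)^2 .
\end{equation}
For any power series $Q$, the same formula holds at $x=0$. By Lemma \ref{normal} and (\ref{const}), a series $Q\in x\OO[[x]]$ has type $d$ exactly when $h_{\log x}$, formed from $\overline Q$, vanishes to order $pd$.

\vskip 3mm
Enlarge $R$ so that it is smooth over $\Z$, so that $(X,\Sigma)$ extends to a smooth pointed curve over $R$, and so that the parameter $x$ and the projective connection extend with the local behavior described in section \ref{uni}. A homomorphism from $R$ to a field of characteristic $p$ then has an associated $h$. The following proof uses vanishing cycles to study $p$-curvature, an idea due to Shankar \cite{Sha}; see also \cite{PSW}.

\begin{prop}\label{nonnil}
Let $\G$ be transcendental. For every large prime $p$ there is a homomorphism from $R$ to a field of characteristic $p$ for which $h\neq0$.
\end{prop}
\begin{proof}
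A normal subgroup of finite index is again transcendental, and $h$ pulls back under separable coverings. So, enlarging $R$, we may assume that $\G$ is torsion-free.

The inclusion $R\subset\C$ is a point of ${\rm Spec}(R\otimes\C)$. The component through this point is defined over $\overline\Q$. Its map to the moduli space of pointed curves is not constant, for otherwise $(X,\Sigma)$ would be isomorphic to the fiber over a $\overline\Q$-point. Hence there is a smooth connected curve $C$, mapping to this component and passing through the given point, over which the family is not isotrivial. After a finite base change it extends to a stable pointed family over the completion $\overline C$.

This family, together with the finitely many algebraic objects chosen below, is defined over a finitely generated ring. We can therefore reduce it modulo every large $p$, keeping any given non-zero constants non-zero. It suffices to show that $h\neq0$ on the reduced family.

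\vskip 2mm
{\bf A pole along a fiber.} Suppose that the connection has a pole along a component of some fiber $t=0$. Let $u$ be a rational function that is a relative coordinate at the generic point of that component, and let $a$ be the order of the pole of $Q_u$. Put $\delta=t^{a/2}$. A diagonal conjugation changes $\delta(d/du-M)$ into
$$
\delta\frac d{du}-M',\qquad M'=\begin{pmatrix}0&1\\\delta^2Q_u&0\end{pmatrix}.
$$
In this basis $\delta^p\psi_u\equiv-M'^{\,p}\bmod\delta$. So $\delta^{2p}h_u\equiv(\delta^2Q_u)^p\not\equiv0 \bmod \delta$, as required. From now on we assume that there is no such pole.

\vskip 2mm
{\bf Some fiber is singular.} Suppose that all fibers are smooth. On each of them, the Fuchsian connection and the given one differ by a quadratic differential with at most simple poles, that is, by a cotangent vector to Teichm\"uller space. These pull back to a smooth $1$-form on $\overline C$.

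By \cite[Theorem 1.5]{Mc}, the difference between the Fuchsian connection and the quasi-Fuchsian connection of a Bers slice is a primitive of a non-zero constant multiple of the Weil--Petersson form. Our $1$-form differs locally from the pullback of this primitive by a holomorphic, hence closed, form. So the Weil--Petersson form is exact on $\overline C$. This is impossible, since its integral over a non-isotrivial family is positive.

\vskip 2mm
{\bf The vanishing cycle.} In \'etale coordinates at a node, the family is $u_1u_2=t^b$. The function $Q=Q_{\log u_1}$ is regular in codimension one near the node, and hence regular there by normality. Let $\g$ be the loop on a nearby fiber on which $|u_1|$ is constant. By stability, $\g$ is essential and not peripheral. Let $T(t)$ be the trace of the monodromy of the system around $\g$.

We claim that $T$ is not constant. The function $T^2$ is the squared trace of the projective holonomy of $\g$, and it continues holomorphically to the universal cover of $C$. If it were constant, then all the images of $\g$ under the monodromy action of $\pi_1(C)$ would have the same squared trace in $\G$. Only finitely many closed geodesics have a given length. So, over a finite covering of $C$, the monodromy would fix the class of $\g$. This contradicts the theorem of Shiga \cite{Shi} that the monodromy group of a non-isotrivial holomorphic family of Riemann surfaces of finite type, over a base of finite type, preserves no system of essential non-peripheral simple closed curves.

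\vskip 2mm
{\bf The $p$-curvature near the node.} Substitute $t=s^2$, $u_1=s^bu$ and $u_2=s^b/u$. Then $Q$ becomes a power series in $s$ whose coefficients are Laurent polynomials in $u$, the first of them being constant. Let $a$ be the order of vanishing of $T-T(0)$ in $s$. We work over the ring $\C[u,u^{-1}][s]/(s^{2a+1})$, with the derivation $u\,d/du$.

After a shearing transformation, the constant matrix $M_0=M|_{s=0}$ has eigenvalues that do not differ by a non-zero integer. Then $u\,d/du-{\rm ad}\,M_0$ is invertible on $u^jM_2(\C)$ for each $j\neq0$. So further gauge transformations, one for each power of $s$, make $M$ independent of $u$. Its trace is the constant term of the logarithmic derivative of a unit, and hence is an integer $l$. Write $M=\frac l2I+M^\circ$, with $(M^\circ)^2=\Delta I$. Then
$$
T\equiv\pm2\cos\bigl(2\pi\sqrt\Delta\bigr)\bmod s^{2a+1},
$$
so $\Delta-\Delta(0)$ vanishes to order at most $a$.

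Now reduce modulo a large $p$. The $p$-curvature is conjugate to $M-M^p=M^\circ-(M^\circ)^p$, and
$$
h_{\log u_1}\equiv\Delta\,(\Delta^{(p-1)/2}-1)^2\bmod s^{2a+1}.
$$
As a polynomial in $\Delta$, the right side has roots of multiplicity at most $2$. It therefore vanishes to order at most $2a$ in $s$, and $h\neq0$.
\end{proof}

\subsection{}
\begin{prop}\label{type}
Let $\G$ be transcendental, with a cusp $\ca$, and let $R\subset\C$ be any finitely generated ring containing the ring of Lemma \ref{supply}(i). For every large $p$ there is a homomorphism from $R$ to the integers of an unramified extension of $\Q_p$ under which $Q_{\log x}$ has type
$$
d\leqslant4g-3+|\Sigma| .
$$
If $\dim S_4\leqslant2$, then $d\leqslant2$.
\end{prop}
\begin{proof}
Enlarge $R$ as above. The condition $h\neq0$ is open, so by Proposition \ref{nonnil} it holds at a closed point of ${\rm Spec}(R/p)$. By smoothness this point lifts to an unramified extension of $\Z_p$.

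The divisor of $h$ has degree $p(4g-4)$ and is effective away from $\Sigma$. Its order at $\ca$ is $p(d-2)$. At any other point of $\Sigma$, with local coordinate $x'$, the value of $Q_{\log x'}$ is a square in $\F_p$, possibly zero. By (\ref{const}), $h_{\log x'}$ vanishes there. It has zero derivative, so it vanishes to order at least $p$, and $h$ has order at least $-p$. Thus $d-2-(|\Sigma|-1)\leqslant4g-4$.

We have $\dim S_4=3g-3+|\Sigma|$. If this is at most $2$, the bound gives $d\leqslant2$ except when $g=1$ and $\Sigma=\{\ca,P\}$. In that case $d=3$ would give $h$ the divisor $p(\ca-P)$. The quotient of $h$ by the $2p$th power of an invariant differential has zero derivative, so it is a $p$th power. Then $\ca-P$ would be principal, which is impossible in genus $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Put $D=4g-3+|\Sigma|$ and $c=c_1/D$. Choose $p_0>3D$ so large that Proposition \ref{type} holds for $p\geqslant p_0$ and Lemma \ref{supply} holds for $k\geqslant p_0/c$. Suppose that some prime $p$ with $p_0\leqslant p\leqslant ck$ does not divide $m$, and specialize $R$ at $p$. By Proposition \ref{prime}(i) we have $j^+<pD\leqslant c_1k$. Lemma \ref{supply} and (\ref{detect}) now provide a cusp form with $b_\ca(m)\neq0$.
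\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We use P\'olya's theorem \cite{Pol} that, for fixed integers $j\neq j'$, the largest prime factor of $(m-j)(m-j')$ tends to infinity with $m$.

For (i), let $p_0\geqslant11$ be as in the last proof. There is $m_0$, independent of $k$, such that each $m>m_0$ satisfies $m\equiv j\bmod2p$ for some $j\in\{1,2,3,4\}$ and some prime $p\geqslant p_0$. For large $k$, Lemma \ref{supply} gives a cusp form with $F\in x^j+x^{j+1}R[[x]]$. It has $a_j(F)=1$, so $a_m(F)\neq0$ by Propositions \ref{type} and \ref{prime}(ii). For $m\leqslant m_0$ we use a form with $F=x^m+\cdots$.

For (ii), suppose that $a_j(F)$ and $a_{j'}(F)$ are non-zero, where $j\neq j'$ have the same parity. The series $F$ is algebraic, so we may enlarge $R$ to contain its coefficients, these two numbers and their inverses. Every large $m$ of the same parity is congruent to $j$ or $j'$ modulo $2p$ for a large prime $p$, and the same two propositions apply.
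\end{proof}

\section{Elliptic expansions}\label{ellsec}

\subsection{}
In this section $\G$ is arithmetic, and $x$ and $R$ are as in Lemma \ref{supply}(ii). We enlarge $R$ so that $w=w_1x+w_2x^2+\cdots$ has $w_1\in R^\times$ and $w_2\in R$. Then all the coefficients of $w$ lie in $R\otimes\Q$, since $\{w,x\}=-2Q_x$. Let $W$ denote the ring of Witt vectors of $\overline{\F}_p$.

At a CM point and a split prime, the $p$-adic interpolation of elliptic coefficients is known from work of Datskovsky and Guerzhoy \cite{DG} and Mori \cite{Mori}. The Serre--Tate coordinate behind it is available at an arbitrary point after a suitable specialization. We find the prime by the argument with Frobenius traces that is familiar from Ogus's work on abelian surfaces \cite{Og}.

\begin{prop}\label{ST}
There exist an odd prime $p$, a homomorphism $R\to W$ and a series $T\in x\cdot W[[x]]^\times$ such that $\log(1+T)$ is a projective coordinate for the image of $Q_x$.
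\end{prop}
\begin{proof}
The group $\G$ is commensurable with the norm one units of an order in a quaternion algebra over a totally real field. Choose a CM quadratic extension $E$ that splits this algebra. The norm one group is then the special unitary group of a hermitian plane over $E$, indefinite at exactly one real place.

By Shimura's construction \cite{Shim}, a finite covering of $\G\backslash\HH$ carries an abelian scheme $A$ with an action of $\OO_E$ and the following properties. Its first de Rham cohomology is a sum of rank two connections $H_\sigma$, indexed by the embeddings $\sigma$ of $E$. The Hodge subbundle of $H_\sigma$ has rank $0$ or $2$, except for two embeddings $\sigma_1$, $\sigma_2$. For these it is a line, whose period map is a M\"obius function of $z$.

Enlarge $R$ so that it contains the conjugates of $\OO_E$, so that $A$ and this decomposition are defined over $R[[x]]$, and so that the Kodaira--Spencer maps of $H_{\sigma_1}$ and $H_{\sigma_2}$ are isomorphisms. Map $R$ to a number field over which the $9$-torsion of the fiber at $x=0$ is rational. A large prime $p$ that splits completely in this field gives a homomorphism $R\to\Z_p$.

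Let $a,b\in\OO_E$ be the $E$-linear trace and determinant of Frobenius on the reduced fiber. Then $a\equiv2$ and $b\equiv1\bmod9$, and $b$ is a unit away from $p$. By Weil's bound, every complex conjugate of $a^2/b$ has absolute value at most $4$.

On the fiber of $H_\sigma$, the crystalline Frobenius has trace $\sigma(a)$ and determinant $\sigma(b)$. It is divisible by $p$ on the Hodge subspace, whose rank is $\ord\sigma(b)$. Hence $\sigma(a^2/b)\in\Z_p$ for $\sigma\neq\sigma_1,\sigma_2$. If $p$ divided both $\sigma_1(a)$ and $\sigma_2(a)$, then $a^2/b-4$ would lie in $9\OO_E$ and have all its conjugates bounded by $8$. It would be zero, so that $b=(a/2)^2$, contrary to $\ord\sigma_1(b)=1$.

So $H_\sigma$ is ordinary for $\sigma=\sigma_1$ or $\sigma_2$. By the theory of canonical coordinates (\cite[\S1.4]{De}; see also \cite{Ka2}), it has a basis $e_0,e_1$ over $W[[x]]$, with $e_1$ spanning the Hodge line, such that
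$$
\nabla e_0=0,\qquad\nabla e_1=e_0\otimes d\log U
$$
for some $U\in W[[x]]^\times$. Put $1+T=U/U(0)$. Then $\log(1+T)$ is the period map, so it is a projective coordinate. Its derivative at $x=0$ is a unit because the Kodaira--Spencer map is an isomorphism.
\end{proof}

\subsection{}
Fix this specialization and put $u=\log(1+T)$. Up to a unit factor, which we ignore, the image of $w$ is $u/(1+Vu)$ for some $V\in W$. Write
$$
F\,du^\kappa=\sum_{l\geqslant0}c_l(F)\,w^l\,dw^\kappa .
$$
Since $u^j\,du^\kappa=w^j(1-Vw)^{-j-k}\,dw^\kappa$, we find, as in \cite[Proposition 16]{IO}, that
\begin{equation}\label{lag}
c_l(F)=\Bigl(L_l\bigl(\tfrac d{du}\bigr)F\Bigr)(0),\qquad
L_l(t):=\sum_{j=0}^l\binom{l+k-1}{l-j}V^{l-j}\frac{t^j}{j!}.
\end{equation}
Let $\partial$ denote the difference operator $(\partial\Lambda)(t)=\Lambda(t+1)-\Lambda(t)$.

\begin{lemma}\label{mahler}
Let $\Lambda$ be a linear combination over $W[1/p]$ of $L_{l_1},\dots,L_{l_r}$, with $\Lambda(\Z_p)\subseteq W$. There is a constant $C_0$, depending only on $p$ and $V$, such that $\partial^j\Lambda\equiv0\bmod p$ on $\Z_p$ for all $j\geqslant C_0(p^{2r}+\log k)$.
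\end{lemma}
\begin{proof}
We will use that, modulo $p$, the operator $\partial^{p^a}$ is the difference operator with step $p^a$.

\vskip 2mm
{\bf The case $V=0$.} Here $L_l=t^l/l!$. With $(S_\alpha\Lambda)(t)=\Lambda(\alpha t)$, the operator $\prod_i(S_\alpha-\alpha^{l_i})$ kills $\Lambda$. Take $\alpha=p$ and apply the factors with $l_i>0$ to $\Lambda-\Lambda(0)$. This shows that $\Lambda$ is constant modulo $p$ on $p^r\Z_p$. Next, $\alpha=1+p$ gives $(S_\alpha-1)^r\Lambda\equiv0$. So $\Lambda\bmod p$ is fixed by $S_\alpha^{p^r}$, and hence by all dilations in $1+p^{r+1}\Z_p$. Together these facts show that $\Lambda\bmod p$ has period $p^{2r}$.

\vskip 2mm
{\bf The case $V\neq0$.} Let $e=\ord V$ and $D=4r+\lceil\log_pk\rceil$. Cover $\Z_p$ by $p^{e+3}\Z_p$ and by the cosets of $p^{2e+5}\Z_p$ outside it. On each piece, write $\Lambda(t_0+p^as)=\sum\lambda_js^j$ and $\mu=\min\ord\lambda_j$. We claim that
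\begin{equation}\label{decay}
\ord\lambda_j\geqslant\mu+j-D .
\end{equation}

On the first piece we take $t_0=0$. The polynomial $L_l$ is a constant multiple of
$$
\sum_j\frac{l(l-1)\cdots(l-j+1)}{k(k+1)\cdots(k+j-1)\,j!}\Bigl(\frac tV\Bigr)^j .
$$
So, up to a unit, $\lambda_j=p^{3j}\beta_j/\bigl(k\cdots(k+j-1)\,j!\bigr)$, where $\beta_j=\sum_i\alpha_i\,l_i(l_i-1)\cdots(l_i-j+1)$ for certain constants $\alpha_i$. Division by the monic polynomial $\prod_i(l-l_i)$ shows that each $\beta_j$ is an integer combination of $\beta_0,\dots,\beta_{r-1}$. The denominator has valuation at most $2j+\log_pk$. This gives (\ref{decay}).

On the other pieces we have $\ord t_0\leqslant e+2$. A check of coefficients shows that
$$
\mathcal LL_l=lL_l\qquad\text{for}\qquad\mathcal L=Vt\frac{d^2}{dt^2}+(t+Vk)\frac d{dt}.
$$
Put $\rho=p^{2e+3}$ and $t=t_0+\rho s'$. The operator $\rho^2(Vt_0)^{-1}(\mathcal L-l)$ has coefficients in $W[s']$, and its leading coefficient is $1+\rho s'/t_0$. The product of $r$ such operators kills $\Lambda$. So every derivative of $\Lambda$ with respect to $s'$ at $0$ is a $W$-linear combination of those of order less than $2r$. Substituting $s'=p^2s$ and using $\ord(j!)\leqslant j$ gives (\ref{decay}) again.

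Now write $\sum\lambda_js^j=\sum\lambda'_j\,j!\binom sj$. The change from $\lambda$ to $\lambda'$ is integral and unitriangular, with $\lambda_j'$ depending on the $\lambda_i$ with $i\geqslant j$. So the $\lambda'_j$ have the same minimal valuation $\mu$ and also satisfy (\ref{decay}). The minimum is attained at some $j\leqslant D$, and $j!\lambda'_j$ is integral, so $\mu\geqslant-D$. Hence $\lambda'_j\equiv0\bmod p$ for $j>2D$. On each piece, then, the differences of order $2D+1$ with step $p^a$ vanish modulo $p$. It follows that $\partial^j\Lambda\equiv0$ for $j\geqslant p^{2e+5}(2D+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
Take distinct indices $m_1,\dots,m_r$, where $1\leqslant r\leqslant\frac13\log_pk$, and put $l_i=Nm_i-\kappa$. Consider the matrix of coefficients $b_{z_0}(m_i)$ of the forms in Lemma \ref{supply}(ii). Its entries lie in $R\otimes\Q$. By Petersson's formula it suffices to show that it has rank $r$, and we may check this after specializing.

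By (\ref{lag}), a non-trivial combination of the $c_{l_i}$ is given by a non-zero polynomial $\Lambda$. Scale it so that the maximum of $|\Lambda|$ on $\Z_p$ is $1$. The combination sends $(1+T)^j\,du^\kappa$ to $\Lambda(j)$, and therefore sends $T^j\,du^\kappa$ to $(\partial^j\Lambda)(0)$. So it is integral and non-zero modulo $p$. Let $j$ be the last index for which $(\partial^j\Lambda)(0)$ is a unit. By Lemma \ref{mahler} we have $j\leqslant c_1k$ once $k$ is large.

The combination takes a unit value on every $F\,dx^\kappa$ with $F\in x^j+x^{j+1}W[[x]]$. Since $w/x$ is a series in $x^N$, it kills $x^j\,dx^\kappa$ unless $j\equiv-\kappa\bmod N$. So $j$ lies in this class, and Lemma \ref{supply}(ii) supplies a cusp form on which the combination is non-zero.
\end{proof}

\section{Remaining cases}

For the modular group and $p=3$, the substitution in section \ref{hecsec} still gives $\overline Q=x$. However, the condition $p>3d$ of Proposition \ref{prime} just fails. This is a real obstruction. That proposition depends on the growth of powers of $p$ in the denominators of the Fourier coefficients, while the numbers $\tau(m)$ are integers. Denominators for non-arithmetic triangle groups were studied by Wolfart \cite{Wo}, and Brent \cite{Br} examined Lehmer's question numerically by interpolating over the Hecke groups.

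\vskip 3mm
We expect Theorem \ref{small}(i) to hold for transcendental groups of every signature, but have not proved it. Proposition \ref{all}(i) and Lemma \ref{supply} give a sufficient condition that applies to any group. If the equation at $\ca$ has type $1$ under one specialization $R\to\OO$, with $p\geqslant5$, then no series $\Par(z,m,\ca)$ vanishes in any large weight divisible by $p$. The difficulty lies with types $d\geqslant3$, for which the polynomial $\overline B$ in Proposition \ref{prime} need not be a monomial.

\vskip 3mm
We also do not know whether the bound on the weight in Theorem \ref{ell} can be taken independent of $z_0$. Finally, the coefficients in Petersson's hyperbolic expansions are not given by algebraic formulas like (\ref{res}), and the specialization used here does not apply to them.

\end{document}
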